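\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Ima}{\mathrm{Im}}
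\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\wt}{\widetilde}

\title[The rational orbit filtration of a generalized Kummer variety]
{On the rational orbit filtration of the Chow ring of a generalized Kummer variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the generalized Kummer variety of dimension $2n$ attached to an arbitrary abelian surface, and let $S_pX$ be the set of points whose orbit under rational equivalence has dimension at least $p$. Lin determined the zero-cycles supported on $S_pX$. We determine the cycles of every dimension, and the cohomology classes, supported on $S_pX$: they are those annihilated by the traceless part of the $(n-p+1)$-st symmetric power of the transcendental motive of the surface. They are cut out by a projector compatible with the Beauville decomposition, and they are all supported on one finite union of algebraically coisotropic subvarieties. We also show that for $0<p<n$, a point whose class is supported on $S_pX$ need not lie in $S_pX$. This answers a question of Vial in the negative.
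\end{abstract}

\maketitle

\section{Introduction}

Beauville's splitting principle~\cite{BeSplit} predicts that the Chow ring of a projective hyper-K\"ahler manifold has a decomposition similar to that of an abelian variety. Voisin proposed to look for the geometric meaning of this decomposition in the following loci.

\begin{Def}[\cite{VoCoiso}]
Let $X$ be a projective hyper-K\"ahler manifold of dimension $2n$. For $x\in X$, let $O_x$ be the set of points rationally equivalent to $x$; it is a countable union of subvarieties. Set
$$S_pX=\{x\in X\mid \dim O_x\ge p\}.$$
As in~\cite{Lin}, a subvariety of codimension $p$ contained in $S_pX$ is called a \emph{$C^p$-subvariety}.
\end{Def}

Subvarieties of $S_pX$ have codimension at least $p$ in $X$, and $C^p$-subvarieties are algebraically coisotropic~\cite[Theorem 1.3]{VoCoiso}. Voisin made a conjecture about the smallest subvarieties of $S_pX$, and another about the largest. The first says that the groups $S_p\CH_0(X)$ spanned by the points of $S_pX$ form a filtration opposite to the Bloch--Beilinson filtration. The second reads as follows, $\sigma$ being the symplectic form.

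\begin{conj}[{\cite[Conjecture 0.9]{VoCoiso}}]\label{conj-top}
The classes of $C^p$-subvarieties lie in the piece of degree $0$ of the Beauville decomposition. In cohomology they span the space of Hodge classes of degree $2p$ killed by $\sigma^{n-p+1}$.
\end{conj}

From now on $X=K_n(A)$ is the generalized Kummer variety of an abelian surface $A$. Its Chow groups inherit from abelian varieties a Beauville decomposition $\CH_d(X)=\bigoplus_s\CH_d(X)_s$, which is multiplicative by a theorem of Fu, Tian and Vial~\cite{FTV}. Lin~\cite[Theorem 1.5]{Lin} settled the first conjecture for $X$ by proving that
\begin{equation}\label{eqn-Lin}
S_p\CH_0(X)=\bigoplus_{s\le n-p}\CH_0(X)_{2s}.
\end{equation}
Vial~\cite{Vial} then identified this filtration with the co-radical filtration. More recently, Chen, Li and Zhang~\cite{CLZ} identified it for $n=3$ with a filtration of Shen--Yin--Zhao type, and Mongardi, Pacienza and Pertusi~\cite{MPP} related the orbits to an analogue for $A$ of O'Grady's filtration. These results all concern zero-cycles. Our aim is to treat the cycles of all dimensions.

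\begin{Def}
The group $S_p\CH(X)=\bigoplus_dS_p\CH_d(X)$ is spanned by the classes of all subvarieties $Z\subset S_pX$. The group $S_pH(X)\subset H^\bullet(X,\bQ)$ is the sum of the images of the Gysin maps $H^\bullet(\wt Z)\to H^\bullet(X)$, where $\wt Z$ runs through resolutions of these subvarieties.
\end{Def}

We compare this \emph{rational orbit filtration} with a second one, whose definition does not mention orbits. Let $T\subset H^2(A,\bQ)$ be the orthogonal complement of $\NS(A)$. Let $T_j\subset T^{\otimes j}$ be the space of traceless symmetric tensors. Over $\bC$ it is spanned by the powers $\tau^{\otimes j}$ of the \emph{isotropic classes}, that is, the $\tau\in T_\bC$ with $\tau^2=0$. The orthogonal projection $H^\bullet(A^j)\to T_j$ has a canonical lift to a projector $\varpi_j\in\CH^{2j}(A^j\times A^j)$ (see \S\ref{ssec-conv}). Let $\Xi\subset X\times A$ be the universal subscheme, let $\Xi_1,\dots,\Xi_j$ be its pullbacks to $X\times A^j$, and put
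$$P_j=(\id_X\times\varpi_j)_*(\Xi_1\cdots\Xi_j)\in\CH^{2j}(X\times A^j).$$
We regard $T$ as a subspace of $H^2(X)$ by means of $\Xi$, and define the \emph{annihilator filtration} by
\begin{align*}
N_p\CH(X)&=\{\alpha\in\CH(X)\mid \pr_X^*\alpha\cdot P_{n-p+1}=0\},\\
N_pH(X)&=\{\alpha\in H^\bullet(X,\bQ)\mid \tau^{n-p+1}\cdot\alpha=0\text{ for every isotropic }\tau\}.
\end{align*}
The second condition is the cohomological realization of the first. Our main result is the following.

\begin{thm}\label{thm-main}
Let $A$ be any abelian surface, $X=K_n(A)$ and $0\le p\le n$.
\begin{enumerate}[i)]
\item We have $S_p\CH(X)=N_p\CH(X)$ and $S_pH(X)=N_pH(X)$.
\item These two groups are the images of a projector $e_p\in\CH^{2n}(X\times X)$ supported on $X\times V_p$, where $V_p$ is a finite union of $C^p$-subvarieties.
\item The group $S_p\CH_d(X)$ is the direct sum of its intersections with the pieces $\CH_d(X)_s$, and
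$$\bigoplus_{s\le 2(n-p-d)+1}\CH_d(X)_s\ \subset\ S_p\CH_d(X)\ \subset\bigoplus_{s\le 2n-p-d}\CH_d(X)_s.$$
\end{enumerate}
\end{thm}

The two extreme dimensions $d=0$ and $d=2n-p$ are those of Voisin's two conjectures.

\begin{cor}\label{cor-ends}\hfill
\begin{enumerate}[i)]
\item \textup{(Lin)} Formula~\eqref{eqn-Lin} holds, and $\CH_0(X)_s=0$ for odd $s$.
\item The span of the classes of $C^p$-subvarieties lies in $\CH^p(X)_0$. The cycle class map sends it isomorphically onto $N_pH(X)\cap H^{2p}(X,\bQ)$.
\item Assume that $\mathrm{End}_{\mathrm{Hdg}}(T)=\bQ$, as is the case when $A$ has Picard number one. Then every rational sub-Hodge structure of $H^i(X)$ killed by $\sigma^{n-p+1}$ is supported on $V_p$. In particular Conjecture~\ref{conj-top} holds for $X$.
\end{enumerate}
\end{cor}

One might hope for a still stronger statement, in which the class of a subvariety decides whether the subvariety itself lies in $S_pX$. For points, this is a question of Vial~\cite[\S 7]{Vial}. The answer is negative outside the trivial cases $p=0$ and $p=n$.

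\begin{thm}\label{thm-point}
For every abelian surface $A$ and every $0<p<n$, there is a subvariety $Z\subset X$ of codimension $p$ such that the class of every point of $Z$ lies in $S_p\CH_0(X)$, while $\dim O_x=p-1$ for very general $x\in Z$.
\end{thm}

Let us describe the proof of Theorem~\ref{thm-main}, which does not use~\eqref{eqn-Lin}. Following Lin, we build $C^p$-subvarieties out of curves of genus two mapping to $A$. We need many more of them than in~\cite{Lin}. We obtain them by transporting products of arbitrarily many such curves along the abelian subvarieties of powers of $A$ defined by maximal isotropic subspaces. The main step is to show that these are enough.

\begin{pro}[see Theorem~\ref{thm-supp}]\label{pro-first}
The space $N_pH(X)$ is supported on a finite union $V_p$ of $C^p$-subvarieties.
\end{pro}

This is proved by invariant theory, using the action of $\so_8$ on $H^\bullet(A)$ from~\cite{LL} and Howe's skew duality~\cite{Howe}. A cohomology class considered by Voisin then gives the opposite inclusion.

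\begin{pro}[see Propositions~\ref{pro-meet} and~\ref{pro-van}]\label{pro-second}
Every constant cycle subvariety of dimension $p$ meets $V_p$, and $P_{n-p+1}$ vanishes on every subvariety of $S_pX$.
\end{pro}

The passage from cohomology to Chow groups rests on theorems of O'Sullivan and Kimura.

Section~\ref{sec-constr} contains the construction, and Section~\ref{sec-supp} the proof of Proposition~\ref{pro-first}. In Section~\ref{sec-motive} we recall the Beauville decomposition and define $e_p$. Proposition~\ref{pro-second} and the results stated above are proved in Section~\ref{sec-coin}.

\subsection{Conventions and notations}\label{ssec-conv}
We work over $\bC$. Chow groups and motives have rational coefficients, and $\fh(Y)$ is the contravariant Chow motive of $Y$. The class of a point $a$ is written $\{a\}$. A constant cycle subvariety of $X$ is a subvariety contained in an orbit. We write $A_0^{n+1}$ for the kernel of the sum map and $\nu:X\to K_{(n)}=A_0^{n+1}/\fS_{n+1}$ for the Hilbert--Chow morphism. It induces an isomorphism on $\CH_0$~\cite[Remark 2.2]{Lin}. In statements about $X$ we always put $k=n-p$.

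We use the following results on abelian varieties.
\begin{enumerate}[(a)]
\item (O'Sullivan~\cite{OS}.) The \emph{symmetrically distinguished} cycles form a subring of the Chow ring which maps isomorphically onto the ring of cycles modulo numerical equivalence. They are stable under pullback and pushforward by homomorphisms. They include the symmetric divisors and the canonical Chow--K\"unneth projectors. Translations by torsion points act trivially on Chow groups, so the notion makes sense on torsion translates of abelian subvarieties.
\item (Lieberman~\cite{Lieb}, Jannsen~\cite{Jannsen}.) Numerical and homological equivalence agree on abelian varieties. The homological motives of abelian type, which include those of products of curves, form a semisimple abelian category.
\item (Kimura~\cite{Kimura}.) A homologically trivial endomorphism of a Chow motive of abelian type is nilpotent.
\end{enumerate}

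The projection $H^\bullet(A)\to T$ is algebraic. Hence so is every $O(T)$-equivariant endomorphism of $T^{\otimes j}$, since such endomorphisms are generated by permutations and contractions. We let $\varpi_j$ be the symmetrically distinguished lift of the orthogonal projection onto $T_j$. By (a) and (b), it is a projector and $\varpi_j\circ\varpi_1^{\times j}=\varpi_j$.

Put $t=\dim T$, so that $2\le t\le5$, and let $\omega\in\Sym^2T$ be the tensor dual to the intersection form. We will use the standard facts on harmonic polynomials:
\begin{equation}\label{eqn-harm}
\Sym\,T=\bigoplus_{i,j\ge0}\omega^jT_i,\qquad T\cdot T_i=T_{i+1}\oplus\omega T_{i-1}\quad(i\ge1).
\end{equation}

\section{Constructing subvarieties from isotropic subspaces}\label{sec-constr}

\subsection{Definitions}
By~\cite{Bloch,BeAb}, the Beauville decomposition of a point $a\in A$ has the form
$$\{a\}=\{0\}+\ell(a)+\kappa(a),\qquad \kappa(a)=\tfrac12\,\ell(a)*\ell(a),$$
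where $\ell:A\to\CH_0(A)_1$ is a group homomorphism and $*$ is the Pontryagin product. Thus $\kappa$ is a quadratic form on the group $A$, invariant under translation by torsion points. Moreover
$$\kappa(a)=\tfrac12(\{a\}+\{-a\})-\{0\}=\varpi_{1*}\{a\}.$$

\begin{Def}
A \emph{marking} of a smooth projective variety $Y$ is a class $\Phi\in\CH^2(Y\times A)$ fixed by $(\id_Y\times\varpi_1)_*$. It defines a map
$$z:Y\to\CH_0(A)_2,\qquad z(y)=\Phi_*\{y\},$$
and a map $\Phi^*:T\to H^2(Y)$, through which $T$ acts on $H^\bullet(Y)$ by cup product. We put $P_j(Y)=(\id_Y\times\varpi_j)_*(\Phi_1\cdots\Phi_j)$ and denote by
$$\mu_j:\fh(Y)\to\fh(Y\times A^j)(2j)$$
the pullback followed by multiplication by $P_j(Y)$.
\end{Def}

The cohomology class of $P_j(Y)$ lies in $H^{2j}(Y)\otimes T_j$, and its contraction with $\tau^{\otimes j}$ is $(\Phi^*\tau)^j$ for isotropic $\tau$. So $\mu_j$ kills a cohomology class if and only if $\tau^j$ kills it for every isotropic $\tau$.

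We mark $X$ by $(\id_X\times\varpi_1)_*\Xi$. Then $P_j(X)=P_j$, and $z(x)=\sum_i\kappa(x_i)$ if $\nu(x)$ is the image of $(x_0,\dots,x_n)$. For $c=(c_1,\dots,c_m)\in(\bQ^\times)^m$, we write $A^c$ for the variety $A^m$ marked by $\sum_ic_i(\pr_i\times\id)^*\varpi_1$. On $A^c$ we have $z(a)=\sum_ic_i\kappa(a_i)$, and $\tau$ acts as $\sum_ic_i\pr_i^*\tau$. We set
$$\Sigma(c)=z(A^c),\qquad \Sigma_k=\{\kappa(a_1)+\dots+\kappa(a_k)\mid a_i\in A\}.$$

Part i) of the next lemma is a well-known property of the transcendental motive, cf.~\cite{KMP}.

\begin{lem}\label{lem-mark}\hfill
\begin{enumerate}[i)]
\item A marking is determined by the map $z$.
\item Let $Y$ and $Y'$ be marked, and let $\Gamma\subset Y\times Y'$ be a subvariety on which $z(y)=z(y')$. Then the morphism of motives defined by $\Gamma$ commutes with $\mu_j$, and $\Gamma_*:H^\bullet(Y)\to H^\bullet(Y')$ commutes with $T$.
\item If $c$ has length $k$, then $P_{k+1}(A^c)=0$.
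\end{enumerate}
\end{lem}

\begin{proof}
i) Suppose that $z=0$. By the Bloch--Srinivas principle~\cite[\S 10.2]{VoII}, $\Phi$ is the pushforward of a class in $\CH^1(D\times A)$, where $D$ is a resolution of a divisor of $Y$. The idempotent $\id_D\times\varpi_1$ kills the Hodge classes in $H^2(D\times A)$, because $T$ contains none. It also kills $H^1(D\times A)$, hence $\mathrm{Pic}^0(D\times A)_\bQ$. Therefore it kills $\CH^1(D\times A)$, and $\Phi=0$.

ii) By i), the two markings have the same pullback to a resolution of $\Gamma$. Now apply the projection formula.

iii) For isotropic $\tau$ we have $(\sum_{i\le k}c_i\pr_i^*\tau)^{k+1}=0$. So $P_{k+1}(A^c)$ is homologically trivial. It is symmetrically distinguished, hence zero.
\end{proof}

The following criterion of Marian--Zhao type is known~\cite{MZ,MV}. We include the short proof.

\begin{lem}\label{lem-MZ}
Two points $x,x'\in X$ are rationally equivalent if and only if $z(x)=z(x')$.
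\end{lem}

\begin{proof}
The condition is clearly necessary. Conversely, $z(x)$ determines the class
$$\zeta=\sum_i\{x_i\}=(n+1)\{0\}+z(x)\in\CH_0(A).$$
By inclusion--exclusion, the cycle $\sum_{g\in\fS_{n+1}}\{(x_{g(0)},\dots,x_{g(n)})\}$ on $A^{n+1}$ is a universal linear combination of exterior products of images of $\zeta$ under diagonal maps. So its class is determined by $z(x)$. The map $\CH_0(A_0^{n+1})\to\CH_0(A^{n+1})$ is injective, since the inclusion has a retraction up to isogeny. We conclude by pushing forward to $K_{(n)}$.
\end{proof}

Let $\fa$ be the Lie algebra of $A$. A \emph{theta curve} is a map $C\to J(C)\to A$, where $C$ is a smooth curve of genus two embedded in its Jacobian by a Weierstrass point, and the second map is an isogeny. A theta curve is an immersion. Its Gauss map $C\to\bP(\fa)$ is the canonical map, hence is surjective. The hyperelliptic pencil shows that $\kappa$ vanishes on $C$.

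\begin{lem}\label{lem-theta}
The images of the Gysin maps $H^\bullet(C,\bC)\to H^\bullet(A,\bC)$ of the theta curves span
$$E=\NS(A)_\bC\oplus H^3(A,\bC)\oplus H^4(A,\bC).$$
\end{lem}

\begin{proof}
Let $\theta$ be an ample class. Up to isogeny and scaling, $(A,\theta)$ is principally polarized. The $\mathrm{Sp}_4(\bQ)$-orbit of its period is dense in the Siegel space, so it meets the open set of Jacobians of smooth curves. Hence there is a theta curve whose class is proportional to $\theta$. The image of its Gysin map is $\bC\theta\oplus H^3\oplus H^4$, and ample classes span $\NS(A)_\bC$.
\end{proof}

\subsection{Construction}\label{ssec-constr}
Fix integers $0\le k\le m$ and vectors $c\in(\bQ^\times)^m$, $c'\in(\bQ^\times)^k$. For $r>k+m$ with $r\equiv k+m\pmod 2$, put
$$b=(-c',c,1,-1,\dots,1,-1)\in(\bQ^\times)^r.$$
The diagonal quadratic form on $\bQ^r\oplus\bQ^k\oplus\bQ^m$ with coefficients $(-b,-c',c)$ is split. Let $\OG$ be the variety of its maximal isotropic subspaces. It has two components, and its rational points are dense.

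A rational point $I\in\OG$ defines an abelian subvariety
$$A_I=A\otimes(I\cap\bZ^{r+k+m})\subset A^{-b}\times A^{-c'}\times A^c$$
of dimension $r+k+m$. As $\kappa$ is quadratic and $I$ is isotropic, $z$ vanishes on $A_I$. Let $f:A_I\to A^r$ and $g:A_I\to A^c$ be the first and the last projection. Finally, let $i:B=C_1\times\dots\times C_r\to A^r$ be a product of theta curves.

\begin{pro}\label{pro-constr}
There is a dense open subset $\OG^\circ\subset\OG$ with the following property. For every rational $I\in\OG^\circ$ and every $B$, the map
$$g_*f^*i_*:H^\bullet(B)\to H^\bullet(A^c)$$
is induced by a cycle supported on $B\times Z$, where $Z\subset A^c$ is closed, is empty or of pure dimension $m+k$, and satisfies $z(Z)\subset\Sigma(c')$.
\end{pro}

\begin{proof}
Fix distinct lines $l_1,\dots,l_r\subset\fa$, and define $\OG^\circ$ by the open condition
\begin{equation}\label{eqn-transv}
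(I\otimes\fa)\cap(l_1\oplus\dots\oplus l_r\oplus\fa^k\oplus0)=0\quad\text{in }\fa^r\oplus\fa^k\oplus\fa^m.
\end{equation}
Group the $r+k+m$ coordinates in pairs so that each of the $k$ middle ones is paired with one of the last $m$. Choose a complex isotropic line in each of the resulting planes; it is not a coordinate axis. The sum of these lines satisfies~\eqref{eqn-transv}, so $\OG^\circ$ is not empty. Changing the sign of one coordinate preserves $\OG^\circ$ and exchanges the components of $\OG$. Thus $\OG^\circ$ is dense.

For rational $I\in\OG^\circ$, consider
$$\Theta:B\times A_I\to A^r\times A^c,\qquad (y,x)\mapsto(f(x)-i(y),\,g(x)).$$
There is a point $y\in B$ at which the tangent line of $C_j$ is $l_j$ for every $j$. By~\eqref{eqn-transv}, $\Theta$ is unramified at $(y,x)$. It is therefore unramified on a dense open subset $\Omega$.

Let $W_\eta$ be the fiber over $\eta\in A^r$ of the first component of $\Theta$. For general $\eta$, it is empty or of pure dimension $r+(r+k+m)-2r=m+k$, and each of its components meets $\Omega$. So $Z=g(W_\eta)$ is empty or of pure dimension $m+k$. Torsion points are Zariski dense, so we may take $\eta$ to be torsion. Then $\kappa$ vanishes on every coordinate of $f(x)=i(y)+\eta$ for $(y,x)\in W_\eta$. Since $z(x)=0$, we get $z(g(x))\in\Sigma(c')$.

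The correspondence $g_*f^*(i+\eta)_*$ is represented by a cycle on the image of $W_\eta$ in $B\times A^c$. It acts on cohomology as $g_*f^*i_*$.
\end{proof}

\section{The support of $N_pH(X)$}\label{sec-supp}

This section is devoted to the following precise form of Proposition~\ref{pro-first}.

\begin{thm}\label{thm-supp}
There exist a finite union $V_p\subset X$ of $C^p$-subvarieties with $z(V_p)\subset\Sigma_k$, a finite disjoint union $B$ of products of curves and of abelian varieties, and a cycle $W$ on $B\times V_p$, such that
$$N_pH(X)\subset W_*H^\bullet(B).$$
\end{thm}

The inclusion can be checked with complex coefficients, which we use throughout this section.

\subsection{The action of $\so_8$}
Let $H=H^\bullet(A,\bC)=\bigwedge H^1$. Let $\psi_1,\dots,\psi_4$ be the exterior products by a basis of $H^1$, and $\psi_1^*,\dots,\psi_4^*$ the contractions with the dual basis. The operators
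$$\psi_i^*\psi_j^*,\qquad\psi_i\psi_j^*-\tfrac12\delta_{ij},\qquad\psi_i\psi_j$$
span the three graded pieces of a Lie algebra $\fg=\fg_{-2}\oplus\fg_0\oplus\fg_2\simeq\so_8$, whose half-spin representations are $H^\ev$ and $H^\odd$ (see~\cite[\S3]{LL}). Here $\fg_2=H^2$ acts by cup product. The action on $H^\ev$ preserves the Mukai pairing. By triality, it identifies $\fg$ with $\so(H^\ev)$, and $H^\odd$ is a half-spin representation of $G=\Spin(H^\ev)$.

We let $\fg$ act on $H^\bullet(A^c)=H^{\otimes m}$ diagonally, after twisting its action on the $i$-th factor by the automorphism which multiplies $\fg_{-2},\fg_0,\fg_2$ by $c_i^{-1},1,c_i$. Then $T\subset\fg_2$ acts as prescribed by the marking. Multiplying $H^j$ by $c_i^{j/2}$ in the $i$-th factor gives an isomorphism from the untwisted module $H^{\otimes m}$ onto $H^\bullet(A^c)$, and this isomorphism preserves $E^{\otimes m}$.

For the Poincar\'e pairing on $H$, the elements of $\fg_{\pm2}$ are self-adjoint and those of $\fg_0$ are skew-adjoint. Hence the action of correspondences gives an isomorphism of $\fg$-modules
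\begin{equation}\label{eqn-corr}
H^\bullet(A^{-b}\times A^c)\simeq\mathrm{Hom}(H^\bullet(A^b),H^\bullet(A^c))
\end{equation}
for any vectors $b$ and $c$.

\begin{lem}\label{lem-Howe}
Suppose that the diagonal form $Q$ with coefficients $c$ is split, of even rank $m$. Then $H^\bullet(A^c)^{G}$ is spanned by the classes $[A_I]$, where $I$ runs through the rational points of any dense open subset of the variety of maximal isotropic subspaces.
\end{lem}

\begin{proof}
The complex orthogonal group $O(Q)$ acts on $H^\bullet(A^c)=\bigwedge(H^1\otimes(\bC^m)^\vee)$. Skew duality for the pair $(O_m,\so_8)$~\cite[Chapter 4]{Howe} states that $O(Q)$ and $\fg$ generate each other's commutants on this space. So the multiplicity space of each irreducible $\fg$-module is zero or irreducible under $O(Q)$. This applies in particular to $H^\bullet(A^c)^G$.

To a maximal isotropic subspace $I\subset\bC^m$ with annihilator $I^\perp$, attach the line $\bigwedge^{2m}(H^1\otimes I^\perp)$. For rational $I$ it is spanned by $[A_I]$. This line is fixed pointwise by $G$. Indeed, over $\bC$ the pair $(Q,I)$ is isometric to the form $(-1,\dots,-1,1,\dots,1)$ with its diagonal subspace, whose class corresponds to the identity under~\eqref{eqn-corr}. By irreducibility these lines span $H^\bullet(A^c)^G$. They depend algebraically on $I$, so a Zariski dense set of subspaces $I$ suffices.
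\end{proof}

\subsection{Classes killed by $T$}
Put $\wt T=H^0\oplus T_\bC\oplus H^4$. The pointwise stabilizer of $\NS(A)$ in $G$ is $G'=\Spin(\wt T)$. It is semisimple, and its Lie algebra is graded:
$$\fg'=\fg'_{-2}\oplus\fg'_0\oplus\fg'_2,\qquad\fg'_0=\bC\oplus\so(T_\bC),\qquad\fg'_2=T_\bC.$$
The summand $\bC$ is spanned by the element acting on $H^j$ as $j-2$. The subspace $E\subset H$ of Lemma~\ref{lem-theta} is stable under $\fg'_0$ and is killed by $T$.

\begin{lem}\label{lem-killed}
Let $M$ be a finite-dimensional $G$-module. Every vector of $M$ killed by $T$ is a finite sum of vectors $\phi(\xi)$, where $r\ge0$, $\xi\in E^{\otimes r}$, and $\phi:H^{\otimes r}\to M$ is $G$-equivariant.
\end{lem}

\begin{proof}
We first prove the statement with $G'$ in place of $G$. We may assume that $M$ is irreducible under $G'$. Choose a Borel subalgebra of $\fg'$ which is the sum of $T_\bC$ and a Borel subalgebra of $\fg'_0$. The vectors of $M$ killed by $T$ form the $\fg'_0$-module generated by a highest weight vector. It therefore suffices to find, in some $E^{\otimes r}$, a highest weight vector of the same weight. Indeed, such a vector generates a direct summand of $H^{\otimes r}$ isomorphic to $M$, and we take for $\phi$ the projection onto it.

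A tensor product of highest weight vectors is a highest weight vector, so we only need the fundamental weights. The highest weight of $\wt T$ occurs on $H^4\subset E$. The restriction of $H^\odd$ to $G'$ is a sum of spin representations if $t$ is odd, and of half-spin representations of both kinds if $t$ is even. Their highest weight vectors lie in the top degree $H^3\subset E$. For $t=2,3,4$ the group $G'$ has type $A_1\times A_1$, $B_2$, $A_3$, and we have found all the fundamental weights. For $t=5$ it has type $B_3$, and the weight $(1,1,0)$ remains. If $s_\pm\in H^3$ are vectors of weights $(\frac12,\frac12,\pm\frac12)$, then $s_+\otimes s_--s_-\otimes s_+$ is a highest weight vector of that weight.

We pass from $G'$ to $G$ by the transfer argument of classical invariant theory. Let $\phi\in\mathrm{Hom}(H^{\otimes r},M)$ be $G'$-invariant, and let $\theta=(\theta_1,\dots,\theta_\rho)$ be a basis of $\NS(A)_\bC$. By Witt's theorem, the orbit $G\theta\simeq G/G'$ is the set of elements of $(H^\ev)^\rho$ with the same Gram matrix as $\theta$. In particular it is closed. The morphism $g\theta\mapsto g\cdot\phi$ thus extends to a polynomial map
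$$(H^\ev)^\rho\to\mathrm{Hom}(H^{\otimes r},M).$$
As $G$ is reductive, the extension can be chosen equivariant. By polarization, its value $\phi$ at $\theta$ is a sum of maps
$$\xi\mapsto\phi'(\theta_{i_1}\otimes\dots\otimes\theta_{i_l}\otimes\xi)$$
with $\phi':H^{\otimes(l+r)}\to M$ equivariant under $G$. Since $\theta_i\in E$, the lemma follows.
\end{proof}

\subsection{The case of a power of $A$}
The next lemma reduces higher powers of $T$ to the first one. It is a form of the description of the algebra generated by $H^2$ due to Verbitsky and Bogomolov, cf.~\cite{Bog,LL}.

\begin{lem}\label{lem-Verb}
Let $c'$ have length $k$. Let $\alpha$ be an element of a $\Sym\,T_\bC$-module $M$, killed by $\tau^{k+1}$ for every isotropic $\tau$. Then there is a linear map $H^\bullet(A^{c'})\to M$ which commutes with $T$ and sends $1$ to $\alpha$.
\end{lem}

\begin{proof}
Identify $H^\bullet(A^{c'})$ with $H^{\otimes k}$. The vector $1\in\wt T$ is isotropic, so $1^{\otimes k}$ generates the $G'$-module $\wt T_k$ of traceless symmetric tensors. It is killed by $\fg'_{-2}$ and is an eigenvector of $\fg'_0$, so $\wt T_k=\Sym\,T_\bC\cdot1^{\otimes k}$. If $J$ is the ideal generated by $T_{k+1}$, we obtain a surjection $\Sym\,T_\bC/J\to\wt T_k$.

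By~\eqref{eqn-harm}, $J$ contains $\omega^jT_i$ whenever $i+j>k$. Hence
$$\dim(\Sym\,T_\bC/J)\le\sum_{i+j\le k}\dim T_i=\dim\wt T_k.$$
The equality follows from $\sum_i\dim T_i\,x^i=(1-x^2)(1-x)^{-t}$ and the same formula for $\wt T$. So the surjection is an isomorphism, and $\alpha$ defines a $T$-linear map $\wt T_k\to M$. We compose it with a $G'$-equivariant projection $H^{\otimes k}\to\wt T_k$.
\end{proof}

\begin{pro}\label{pro-ab}
Let $k\le m$, $c$ and $c'$ be as in \S\ref{ssec-constr}. Suppose that $\alpha\in H^\bullet(A^c)$ is killed by $\tau^{k+1}$ for every isotropic $\tau$. Then $\alpha$ lies in the sum of the images of the maps $g_*f^*i_*$ of Proposition~\ref{pro-constr}, for varying $r$, $B$ and rational $I\in\OG^\circ$.
\end{pro}

\begin{proof}
By Lemma~\ref{lem-Verb} and~\eqref{eqn-corr}, $\alpha$ is the pushforward of a class $\wt\alpha\in H^\bullet(A^{-c'}\times A^c)$ killed by $T$. By Lemma~\ref{lem-killed}, we may assume that $\wt\alpha=\phi(\xi)$, where $\xi\in E^{\otimes r}$ and
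$$\phi:H^{\otimes r}\to H^\bullet(A^{-c'}\times A^c)$$
is nonzero and $G$-equivariant. The eigenvalues of $\psi_1\psi_1^*-\frac12$ on $H^{\otimes r}$ lie in $\frac r2+\bZ$, so $r\equiv k+m\pmod2$. We can increase $r$ by two: tensor $\phi$ with the Mukai pairing, extended by zero on $H^\odd$, and tensor $\xi$ with $\theta\otimes\theta/\theta^2$ for an ample class $\theta$. So we may assume that $r>k+m$.

Identify $H^{\otimes r}$ with $H^\bullet(A^b)$, where $b$ is the vector of \S\ref{ssec-constr}. By~\eqref{eqn-corr} and Lemma~\ref{lem-Howe}, $\phi$ is a linear combination of correspondences $[A_I]$ with $I\in\OG^\circ$ rational. Thus $\alpha$ is a linear combination of the corresponding classes $g_*f^*\xi$. By Lemma~\ref{lem-theta}, $\xi$ lies in the sum of the images of the maps $i_*$.
\end{proof}

\begin{cor}\label{cor-Sigma}
For every $c'$ of length $k$ we have $\Sigma(c')=\Sigma_k$. If $x\in X$ satisfies $z(x)\in\Sigma_{n-p}$, then $x\in S_pX$.
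\end{cor}

\begin{proof}
Apply Proposition~\ref{pro-ab} with $m=k$ and $\alpha=1$. One of the sets $Z$ of Proposition~\ref{pro-constr} is nonempty, hence equal to $A^c$. So $\Sigma(c)\subset\Sigma(c')$ for all $c,c'$ of length $k$, which proves the first assertion.

Choose $n$ pairwise orthogonal nonzero vectors in $\{v\in\bZ^{n+1}\mid\sum v_i=0\}$, and let $c_1,\dots,c_n$ be their squares. They define an isogeny
\begin{equation}\label{eqn-u0}
u_0:A^{(c_1,\dots,c_n)}\to A_0^{n+1}
\end{equation}
compatible with $z$. Suppose that $z(x)\in\Sigma_k$ with $k=n-p$. By the first assertion, $z(x)=\sum_{i\le k}c_i\kappa(a_i)$ for some $a\in A^k$. Let $C$ be a theta curve. The image of $\{a\}\times C^p$ in $K_{(n)}$ has dimension $p$, and its preimage in $X$ lies in $O_x$ by Lemma~\ref{lem-MZ}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-supp}}
For a partition $\lambda=(\lambda_0,\dots,\lambda_m)$ of $n+1$, put
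$$A_0^\lambda=\Big\{a\in A^{m+1}\ \Big|\ \sum\lambda_ia_i=0\Big\}.$$
We mark it by restriction from $A^\lambda$. The map $a\mapsto\sum\lambda_i\{a_i\}$ is a finite morphism $A_0^\lambda\to K_{(n)}$. Let $\Gamma_\lambda\subset A_0^\lambda\times X$ be the reduced fiber product over $K_{(n)}$. It has pure dimension $n+m$. Indeed, by~\cite{Briancon} its fiber over a point with distinct coordinates is irreducible of dimension $n-m$, and curvilinear subschemes are dense in every fiber. Such a subscheme can be moved along a smooth curve so as to separate the $a_i$, and then translated back into $X$.

Let $\fS_\lambda$ be the group permuting equal parts of $\lambda$. The theorem of de Cataldo and Migliorini~\cite{dCM}, in the form given in~\cite[\S6]{FTV}, states that
\begin{equation}\label{eqn-dCM}
\sum_\lambda\Gamma_{\lambda}:\ \bigoplus_\lambda\fh(A_0^\lambda)^{\fS_\lambda}(m-n)\longrightarrow\fh(X)
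\end{equation}
is an isomorphism of Chow motives. By Lemma~\ref{lem-mark}, it commutes with $T$ and with $\mu_{k+1}$. Hence $N_pH(X)$ is spanned by classes $\Gamma_{\lambda*}\alpha$, where $\alpha$ lives on one component $Y$ of some $A_0^\lambda$ and is killed by $\tau^{k+1}$ for every isotropic $\tau$.

As $N_pH(X)$ is finite-dimensional, it suffices to treat one such class. We must find a closed set $V\subset X$, empty or of pure dimension $n+k=2n-p$, with $z(V)\subset\Sigma_k$, and a correspondence on some $B\times V$ whose image contains the class. The components of $V$ are then $C^p$-subvarieties by Corollary~\ref{cor-Sigma}.

The variety $Y$ is a torsion translate of $A\otimes L$, where $L=\{v\in\bZ^{m+1}\mid\sum\lambda_iv_i=0\}$. Diagonalizing the form $\sum\lambda_iv_i^2$ on $L_\bQ$, we obtain a map $u:A^c\to Y$, with $c$ of length $m$, which is an isogeny followed by a torsion translation and is compatible with $z$. The map $u_*$ is bijective on cohomology and commutes with $T$.

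\subsubsection*{Case $m\ge k$}
By Propositions~\ref{pro-ab} and~\ref{pro-constr}, we may assume that $\alpha$ is in the image of a correspondence supported on $B\times Z$, where $B$ is a product of curves, $Z\subset Y$ has pure dimension $m+k$, and $z(Z)\subset\Sigma_k$. These properties are preserved if we translate by a torsion point of $A\otimes L$. By Kleiman's theorem on general translates~\cite{Kleiman}, we may thus assume that the preimage of $Z$ in $\Gamma_\lambda$ has pure dimension $(n+m)-(m-k)=n+k$. Let $V$ be its image under the finite map $\Gamma_\lambda\to X$. The composition of our correspondence with $\Gamma_\lambda$ is supported on $B\times V$, as required.

\subsubsection*{Case $m<k$}
Choose a refinement $\lambda'$ of $\lambda$ with $k+1$ parts, and let $V$ be the image of $\Gamma_{\lambda'}$ in $X$. It has pure dimension $n+k$ and contains the image of $\Gamma_\lambda$. Each component of $A_0^{\lambda'}$ is covered by some $A^{c'}$ with $c'$ of length $k$, so $z(V)\subset\Sigma_k$ by Corollary~\ref{cor-Sigma}. We take $B=Y$ and the correspondence $\Gamma_\lambda$. \qed

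\section{The Beauville decomposition and the annihilator filtration}\label{sec-motive}

\subsection{Description of the Beauville decomposition}
Let $\mathcal D$ be the category of Chow motives cut out of abelian varieties by symmetrically distinguished projectors, with Tate twists and direct sums allowed, and with symmetrically distinguished correspondences as morphisms (cf.~\cite{FV}). By (a) and (b) of \S\ref{ssec-conv}, it is a semisimple abelian category, on which the Betti realization is faithful and exact.

The isomorphism~\eqref{eqn-dCM} makes $\fh(X)$ an object of $\mathcal D$. The canonical projectors of the components of the $A_0^\lambda$ give Chow--K\"unneth projectors $\pi^0,\dots,\pi^{4n}$ of $X$, which are morphisms of $\mathcal D$. They are the projectors of~\cite{FTV}, and the Beauville decomposition is given by
$$\CH_d(X)_s=\pi^{4n-2d-s}_*\CH_d(X).$$
For $d=0$ only the partition $(1,\dots,1)$ contributes. So $\CH_0(X)_s$ is the image of $\CH_0(A_0^{n+1})_s$, as in~\cite{Lin}.

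\subsection{The projector $e_p$}

\begin{pro}\label{pro-proj}
There is a projector $e_p$ of $\fh(X)$, commuting with the $\pi^i$, whose image $\fn_p$ is a kernel of $\mu_{k+1}$ in the category of Chow motives. Its images on Chow groups and on cohomology are $N_p\CH(X)$ and $N_pH(X)$. Let $\fn_p^i$ be the image of $e_p\pi^i$. Then $\fn_p^i\simeq(\fn_p^i)^\vee(-i)$ for all $i$, and $e_p\pi^i=\pi^i$ for $i\ge4n-2k-1$.
\end{pro}

\begin{proof}
The cycles $P_{k+1}(A_0^\lambda)$ are symmetrically distinguished, and~\eqref{eqn-dCM} commutes with $\mu_{k+1}$. So $\mu_{k+1}$ is a morphism of $\mathcal D$. By semisimplicity, there are a projector $e_p$ and a morphism $\delta$ in $\mathcal D$ such that
$$\mu_{k+1}\circ e_p=0,\qquad \id-e_p=\delta\circ\mu_{k+1}.$$
These identities show that the image of $e_p$ is the kernel of $\mu_{k+1}$ on motives, on Chow groups and on cohomology.

Identities in $\mathcal D$ can be checked on cohomology. Thus $e_p$ commutes with $\pi^i$. Moreover $e_p\pi^i=\pi^i$ when $i+2k+2>4n$, because $\tau^{k+1}$ then kills $H^i(X)$.

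The cohomology groups of an abelian variety have polarizations given by algebraic cycles, namely the exterior powers of a polarization of $H^1$. By~\eqref{eqn-dCM} the same is true of $H^i(X)$. A polarization is nondegenerate on every sub-Hodge structure, so it gives the isomorphism $\fn_p^i\simeq(\fn_p^i)^\vee(-i)$ in $\mathcal D$.
\end{proof}

\section{The rational orbit filtration and the annihilator filtration coincide}\label{sec-coin}

\subsection{Proof of Theorem~\ref{thm-main}}
Let $V_p$, $B$ and $W$ be as in Theorem~\ref{thm-supp}. The class $\gamma$ in the next proof is of the kind studied by Voisin in~\cite[\S1.1]{VoCoiso}.

\begin{pro}\label{pro-meet}
Every constant cycle subvariety $F\subset X$ of dimension $p$ meets $V_p$. Consequently $z(S_pX)\subset\Sigma_k$.
\end{pro}

\begin{proof}
Let $q$ be the Beauville--Bogomolov form, scaled so that it restricts to the intersection form on $T$~\cite{BeHK}. Let $h$ be an ample class on $X$; it is orthogonal to $T$. We have $\beta^{n+1}=0$ for every $\beta\in H^2(X,\bC)$ with $q(\beta)=0$~\cite{Bog}. So every element of $\Sym^{n+1}(\bC h\oplus T_\bC)$ killed by the Laplacian $q(h)\partial_h^2+\Delta_T$ vanishes in $H^\bullet(X,\bC)$.

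For isotropic $\tau$ we have $\Delta_T(\omega^j\tau^{k+1})=2j(2j+2k+t)\,\omega^{j-1}\tau^{k+1}$. Define rational numbers $a_j$ by $a_0=1$ and
$$2j(2j+2k+t)\,a_j=-(p-2j+2)(p-2j+1)\,q(h)\,a_{j-1},$$
and put $\gamma=\sum_{2j\le p}a_jh^{p-2j}\omega^j$. The Laplacian kills $\gamma\tau^{k+1}$ for every isotropic $\tau$. Hence $\gamma\in N_pH(X)$, and $\gamma$ is supported on $V_p$ by Theorem~\ref{thm-supp}.

The map $z$ takes a constant value $z_0$ on a resolution $\wt F$ of $F$. By Lemma~\ref{lem-mark}, the marking induced on $\wt F$ is $\wt F\times z_0$, so $T$ restricts to zero on $\wt F$. Therefore
$$\gamma\cdot[F]=h^p\cdot[F]>0,$$
and $F$ meets $V_p$. If $x\in S_pX$, we apply this to some $F\subset O_x$ and find that $z(x)\in z(V_p)\subset\Sigma_k$.
\end{proof}

\begin{pro}\label{pro-van}
Let $Z\subset S_pX$ be a subvariety and let $\iota:\wt Z\to X$ be a resolution of $Z$. Then $(\iota\times\id)^*P_{k+1}=0$. In particular $\mu_{k+1}\circ\iota_*=0$ as a morphism of motives.
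\end{pro}

\begin{proof}
Mark $A^k$ by the vector $(1,\dots,1)$. The set
$$\{(y,a)\in\wt Z\times A^k\mid z(\iota(y))=z(a)\}$$
is a countable union of subvarieties. It maps onto $\wt Z$ by Proposition~\ref{pro-meet}, so one of these subvarieties dominates $\wt Z$. After taking hyperplane sections and resolving, we get a smooth projective variety $Z'$, a generically finite surjection $f:Z'\to\wt Z$, and a map $g:Z'\to A^k$, with $z\circ\iota\circ f=z\circ g$. By parts i) and iii) of Lemma~\ref{lem-mark},
$$(\iota f\times\id)^*P_{k+1}=(g\times\id)^*P_{k+1}(A^k)=0.$$
Pushing forward by $f$ proves the first assertion. The second follows from the projection formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\iota:\wt V_p\to X$ be the disjoint union of resolutions of the components of $V_p$. The cycle $W$ defines a morphism $W:M\to\fh(X)$, where $M$ is a sum of Tate twists of motives of components of $B$. This morphism factors through $\iota_*$. So $\mu_{k+1}\circ W=0$ by Proposition~\ref{pro-van}, and $W$ maps $M$ to $\fn_p$.

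By Theorem~\ref{thm-supp}, the morphism $W:M\to\fn_p$ is surjective on cohomology. Both motives are of abelian type. By \S\ref{ssec-conv}(b), there is a morphism $W':\fn_p\to M$ such that $W\circ W'$ is the identity on cohomology. By \S\ref{ssec-conv}(c), $W\circ W'$ is invertible. Hence $e_p$ factors through $W$, and therefore factors as
\begin{equation}\label{eqn-fact}
e_p:\fh(X)\longrightarrow\fh(\wt V_p)(-p)\xrightarrow{\ \iota_*\ }\fh(X).
\end{equation}
In particular $e_p$ is supported on $X\times V_p$. Together with Propositions~\ref{pro-proj} and~\ref{pro-van}, this gives
$$N_p\CH(X)=e_{p*}\CH(X)\subset\Ima\big(\CH(V_p)\to\CH(X)\big)\subset S_p\CH(X)\subset N_p\CH(X).$$
The same chain of inclusions holds in cohomology. This proves i) and ii).

The decomposition in iii) holds because $e_p$ commutes with the $\pi^i$. Put $i=4n-2d-s$. If $s\le2(k-d)+1$, then $i\ge4n-2k-1$, so $e_p\pi^i=\pi^i$. This gives the first inclusion.

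For the second inclusion, $\fn_p^i$ is a summand of $\fh(\wt V_p)(-p)$ by~\eqref{eqn-fact}. Since $\fn_p^i\simeq(\fn_p^i)^\vee(-i)$ and $\dim\wt V_p=2n-p$, it is also a summand of $\fh(\wt V_p)(2n-i)$. Therefore
$$S_p\CH_d(X)\cap\CH_d(X)_s=\CH^{2n-d}(\fn_p^i)$$
embeds in $\CH^{d+s}(\wt V_p)$. This group is zero when $d+s>2n-p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-ends}]
i) Let $x\in S_pX$. By Proposition~\ref{pro-meet}, Corollary~\ref{cor-Sigma} and Lemma~\ref{lem-MZ}, it is rationally equivalent to a point lying over the image of $u_0(a,0)$ for some $a\in A^k$, where $u_0$ is the isogeny~\eqref{eqn-u0}. The class $\{a\}$ has Beauville components of degree at most $2k$ only, and pushforward by a homomorphism preserves the degree. So
$$\bigoplus_{s\le2k+1}\CH_0(X)_s\subset S_p\CH_0(X)\subset\bigoplus_{s\le2k}\CH_0(X)_s,$$
the first inclusion being part of Theorem~\ref{thm-main}. This proves both assertions.

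ii) The span in question is $e_{p*}\CH^p(X)$. By~\eqref{eqn-fact}, $e_{p*}$ acts on $\CH^p(X)$ through $\CH^0(\wt V_p)=H^0(\wt V_p)$, and likewise on $H^{2p}(X)$. So the cycle class map from $e_{p*}\CH^p(X)$ to $e_{p*}H^{2p}(X)$ is bijective. The components of degree $s\ne0$ of an element of $e_{p*}\CH^p(X)$ lie in this group and are homologically trivial. Hence they vanish.

iii) By Zarhin's theorem~\cite{Zarhin}, the Hodge group of $T$ is $SO(T)$ and $t\ge3$. So $T_{k+1}$ is an irreducible Hodge structure. If $L\subset H^i(X)$ is a sub-Hodge structure, then so is the kernel of $T_{k+1}\to\mathrm{Hom}(L,H^{i+2k+2}(X))$. If its complexification contains $\sigma^{k+1}$, this kernel is all of $T_{k+1}$, and $L\subset N_pH(X)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-point}}
Here $k\ge1$ and $p\ge1$. Let $C$ be a theta curve; we use the same letter for a point of $C$ and for its image in $A$. Consider the generically finite map
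$$g:C^3\times A^{k-1}\times C^{p-1}\to A^n,\qquad(x_0,x_1,x_2,a,y)\mapsto(x_0+x_1,\,x_0+x_2,\,a,\,y).$$
Its source has dimension $2n-p$. Its image lies in no translate of a proper abelian subvariety. So the image of $u_0\circ g$ in $K_{(n)}$ meets the open set over which $\nu$ is an isomorphism. Let $Z\subset X$ be its strict transform.

The map $z\circ g$ does not depend on $y$. By Lemma~\ref{lem-MZ}, it follows that $Z\subset S_{p-1}X$, and that we may take $y=0$ when computing the class of a point of $Z$. This class then comes from
$$\{x_0\}\times\{x_1\}\times\{x_2\}\times\{a\}\in\CH_0(A^{k+2})$$
by a homomorphism $A^{k+2}\to A_0^{n+1}$. Since $\kappa(x_i)=0$, its Beauville components have degree at most $3+2(k-1)=2k+1$. By Theorem~\ref{thm-main}, it lies in $S_p\CH_0(X)$.

As $S_pX$ is a countable union of closed subsets, it remains to show that $Z\not\subset S_pX$. Otherwise $Z$ would be a $C^p$-subvariety. By~\cite[Theorem 1.3]{VoCoiso}, the general leaves of the kernel of $\sigma_{|Z}$ would then be algebraic.

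Let $\sigma_A$ be a nonzero holomorphic two-form on $A$. Up to a scalar, $\sigma$ pulls back to $\sum c_i\pr_i^*\sigma_A$ on $A^n$. Its pullback by $g$ is the sum of a symplectic form on $A^{k-1}$ and the form on $C^3$ given by
$$(v,v')\mapsto\sigma_A(v_0,\,c_1v_1'+c_2v_2')-\sigma_A(v_0',\,c_1v_1+c_2v_2).$$
At a general point of $C^3$, the kernel of this form is the line
$$v_0=0,\qquad c_1v_1+c_2v_2\in T_{x_0}C.$$
So $x_0$ is constant along a leaf. Moreover the map $c_1x_1+c_2x_2$ sends a germ of the leaf onto a germ of a translate of the one-parameter subgroup of $A$ with direction $T_{x_0}C$. If the leaf is algebraic, this subgroup is an elliptic curve. But $A$ contains at most countably many elliptic curves through the origin, and the Gauss map of $C$ is not constant. Hence the very general leaf is not algebraic, a contradiction. \qed

\subsection{Final remarks}\hfill
\begin{enumerate}[i)]
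\item In~\cite[Theorem 3.1]{Lin}, a constant cycle subvariety of dimension $p$ is shown to meet one of countably many given $C^p$-subvarieties up to rational equivalence. Remark 3.2 there suggests an actual intersection. Proposition~\ref{pro-meet} provides one, with $V_p$ in place of Lin's subvarieties.
\item For $p=n$, Theorem~\ref{thm-main} says that a cycle $\alpha$ is supported on the orbit of the canonical zero-cycle if and only if $\pr_X^*\alpha\cdot P_1=0$. For a $K3$ surface this condition singles out the divisors and the multiples of the Beauville--Voisin class.
\item Our proof uses the abelian surface throughout. It says nothing about the projective deformations of $X$, although the equality $S_pH=N_pH$ makes sense for every projective hyper-K\"ahler manifold. Already in degree $2p$, it would imply Voisin's conjecture that $C^p$-subvarieties exist.
\end{enumerate}

\end{document}
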